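\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\twr}{\operatorname{twr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\title{A Short Proof of a Tower-Type Lower Bound\\ for Hypergraph Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_k(k+1,k+1)$ be the least $N$ for which every red/blue coloring of the $k$-subsets of $[N]$ has a monochromatic $(k+1)$-set. Bai, Du, Hu, Liu, and Wang proved that $r_k(k+1,k+1)>s_3(\lfloor k/2\rfloor-2)$ for $k\ge6$, where $s_3$ is the $3$-color shift number. Their proof rests on a table of twelve states and twenty-four transitions, followed by a case analysis.

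We give a short proof of their theorem. Each half of a $k$-set receives a label in $\mathbb Z_4$, and the set is red when the two labels add up to $0$ or $1$. The argument gives the stronger bound $r_k(k+1,k+1)\ge P_{\lfloor k/2\rfloor-1}(3,3)$, where $P_k(3,3)$ is the Ramsey number of the monotone path with three edges. It follows that $r_k(k+1,k+1)>\twr_{\lfloor k/2\rfloor-3}(2)$ for $k\ge10$, a tower one level higher than in their explicit bound.
\end{abstract}

\section{Introduction}

Let $[N]=\{1,\ldots,N\}$, and let $\binom{[N]}{k}$ be the family of its $k$-subsets. Given a red/blue coloring of $\binom{[N]}{k}$, call a subset of $[N]$ red (blue) if all its $k$-subsets are red (blue). The \textit{Ramsey number} $r_k(s,m)$ is the least $N$ that forces a red $s$-set or a blue $m$-set. Towers are written as $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

For fixed $k\ge3$ and large $s$, the number $r_k(s,s)$ lies between $\twr_{k-1}(cs^2)$ and $\twr_k(c's)$, with $c,c'>0$ independent of $s$ \cite{EHR,ER}. The lower bound comes from the stepping-up lemma. Refinements of that lemma \cite{CFS,L} allow much smaller $s$, but they do not reach the first nontrivial value $s=k+1$. This case is the subject of a question of Fox, recorded in \cite[Problem 1.1]{BDHLW}.

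\begin{problem}[Fox]
How fast does $r_k(k+1,k+1)$ grow with $k$?
\end{problem}

The known tower-type bounds for this problem use shift graphs, following Duffus, Lefmann, and R\"odl \cite{DLR}. The \textit{shift graph} $\Sh(N,k)$ has the $k$-subsets of $[N]$ as vertices and an arc
\[
\{x_1,\ldots,x_k\}\to\{x_2,\ldots,x_{k+1}\}
\]
whenever $x_1<\cdots<x_{k+1}$. For a set $A$ with at least two elements, put
\[
A^-=A\setminus\{\max A\},\qquad A^+=A\setminus\{\min A\}.
\]
Thus $A^-\to A^+$, and $A\to B$ implies $A^+=B^-$. The \textit{$3$-color shift number} $s_3(k)$ is the largest $N$ for which $\Sh(N,k)$ has a proper $3$-coloring. A \textit{monotone path of length three} is a triple of $k$-sets $E_1\to E_2\to E_3$, and $P_k(3,3)$ is the least $N$ such that every $2$-coloring of $\binom{[N]}{k}$ contains a monochromatic one.
\medskip

Pudl\'ak, R\"odl, and Wesley \cite{PRW}, building on \cite{PR}, proved that $r_k(k+1,k+1)\ge s_3(\lfloor k/4\rfloor)$. They cut a $k$-set into four blocks and colored it according to two sums, in $\mathbb Z_3$, of colors of blocks. Bai, Du, Hu, Liu, and Wang \cite[Theorem 1.2]{BDHLW} showed that two blocks suffice if each block records three consecutive shift colors. They obtained $r_k(k+1,k+1)>s_3(\lfloor k/2\rfloor-2)$ for $k\ge6$. Their coloring is built from four tabulated functions on twelve states, and it is verified by listing the twenty-four transitions between states and then treating the resulting cases.

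We prove their theorem in a few lines, in the following stronger form.

\begin{theorem}\label{thm:main}
If $k\ge6$, then
\[
r_k(k+1,k+1)\ \ge\ P_{\lfloor k/2\rfloor-1}(3,3)\ >\ s_3(\lfloor k/2\rfloor-2).
\]
\end{theorem}

From \cite{BDHLW} we keep the division into two blocks and the choice of three $k$-subsets in each $(k+1)$-set. The new ingredient is a cyclic structure. A sequence with at most two consecutive steps in the same direction runs through the patterns \emph{rise, peak, fall, valley} in this cyclic order, advancing by one or two places at a time. This property survives when the labels of two blocks are added, and no separate analysis of pairs of states is needed. In hindsight, the coloring of \cite{BDHLW} is also such a sum; see Section~\ref{sec:remarks}.

Our second result turns Theorem~\ref{thm:main} into an explicit bound.

\begin{theorem}\label{thm:explicit}
If $k\ge4$, then $P_k(3,3)>\twr_{k-2}(2)$. Hence, for $k\ge10$,
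\[
r_k(k+1,k+1)>\twr_{\lfloor k/2\rfloor-3}(2).
\]
\end{theorem}

For $k\ge14$ this improves the bound $(\twr_{\lfloor k/2\rfloor-4}(2))^2$ of \cite{BDHLW}. The proof of Theorem~\ref{thm:main} is contained entirely in Section~\ref{sec:main} and does not use Section~\ref{sec:paths}.

\section{An explicit bound for $P_k(3,3)$}\label{sec:paths}

A \textit{down-set} of a finite poset $Q$ is a subset that contains everything below each of its elements. Let $J(Q)$ consist of the down-sets of $Q$, ordered by inclusion, and let $J^i$ be the $i$-th iterate of $J$. Write $w(Q)$ for the largest size of an antichain in $Q$.

The next lemma is the down-set construction of Moshkovitz and Shapira \cite{MS} and of Milans, Stolee, and West \cite{MSW}; see also \cite[Section 2]{BDHLW}. We include its proof.

\begin{lemma}\label{lem:downsets}
Let $Q$ be a finite poset, $k\ge1$, and $N\le|J^{k-1}(Q)|$. There is a map $f:\binom{[N]}{k}\to Q$ such that $f(A)\not\ge f(B)$ whenever $A\to B$.
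\end{lemma}

\begin{proof}
For $k=1$, list $N$ elements of $Q$ in the order of a linear extension. For $k\ge2$, induction applied to $J(Q)$ gives a map $F:\binom{[N]}{k-1}\to J(Q)$ with $F(A^-)\not\supseteq F(A^+)$ for each $k$-set $A$. Choose $f(A)\in F(A^+)\setminus F(A^-)$. If $A\to B$, then the down-set $F(A^+)=F(B^-)$ contains $f(A)$ but not $f(B)$, so $f(A)\not\ge f(B)$.
\end{proof}

\begin{observation}\label{obs:width}
If $w(Q)\ge2t$, then $w(J(Q))\ge\binom{2t}{t}$.
\end{observation}

\begin{proof}
Fix an antichain of size $2t$. The down-set generated by a $t$-subset $S$ of this antichain meets the antichain exactly in $S$. These down-sets are therefore pairwise incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $R_0$ be the disjoint union of two chains with two elements each, and let $R_i=J^i(R_0)$. Apply Lemma~\ref{lem:downsets} with $Q=R_0$ and $N=|R_{k-1}|$, and color each $k$-set $A$ by the chain containing $f(A)$. Along a monochromatic monotone path, $f$ increases strictly within one chain, so the path has at most two edges. Hence $P_k(3,3)>|R_{k-1}|$. It remains to show that $|R_i|\ge\twr_{i-1}(2)$ for $i\ge3$.

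The poset $R_1$ is the $3\times3$ grid. Recording column heights identifies $R_2$ with the integer triples $abc$ satisfying $3\ge a\ge b\ge c\ge0$, ordered coordinatewise. Adjoining $\{000,100,110,200,210\}$ to any one of
\[
\begin{array}{lll}
\{111,211,220,221,222\},&\{111,211,220,221,300\},&\{111,211,220,300,310\},\\[2pt]
\{111,211,300,310,311\},&\{111,220,300,310,320\},&\{220,300,310,320,330\}
\end{array}
\]
gives a down-set of $R_2$. These six down-sets have equal size, so they form an antichain in $R_3$. By Observation~\ref{obs:width},
\[
w(R_3)\ge6>\twr_2(2),\qquad w(R_4)\ge20>\twr_3(2),\qquad w(R_5)\ge184756>2\twr_4(2).
\]
For $t\ge3$ we have $\binom{2t}{t}=\prod_{j=1}^t\frac{t+j}{j}\ge(t+1)2^{t-1}\ge2\cdot2^t$. Observation~\ref{obs:width} and induction now give $w(R_i)\ge2\twr_{i-1}(2)$ for all $i\ge5$. Since $|R_i|\ge w(R_i)$, the first assertion follows. The second follows from the first and Theorem~\ref{thm:main}.
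\end{proof}

\section{A short proof of the lower bound for $r_k(k+1,k+1)$}\label{sec:main}

Let $k\ge6$ and $h=\lfloor k/2\rfloor$. The second inequality of Theorem~\ref{thm:main} is the following observation from the appendix of \cite{PRW}.

\begin{fact}\label{fact:updown}
$P_{h-1}(3,3)>s_3(h-2)$.
\end{fact}

\begin{proof}
Let $\phi$ be a proper coloring of $\Sh(s_3(h-2),h-2)$ with colors $0,1,2$. Color an $(h-1)$-set $E$ with $\U$ (up) if $\phi(E^-)<\phi(E^+)$, and with $\D$ (down) if $\phi(E^-)>\phi(E^+)$. A monochromatic monotone path of length three would give four strictly monotone values of $\phi$.
\end{proof}

Now let $N=P_{h-1}(3,3)-1$, and color the $(h-1)$-subsets of $[N]$ with $\U$ and $\D$ so that no monotone path of length three is monochromatic. For an $h$-set $A$, read the colors of $A^-$ and $A^+$ as a two-letter word, and let $g(A)\in\mathbb Z_4$ be the label of this word:
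\[
\U\U\mapsto0,\qquad \U\D\mapsto1,\qquad \D\D\mapsto2,\qquad \D\U\mapsto3.
\]

\begin{lemma}\label{lem:step}
If $A\to B$, then $g(B)-g(A)\in\{1,2\}$.
\end{lemma}

\begin{proof}
The word of $B$ begins with the last letter of the word of $A$, and $\U\U\U$ and $\D\D\D$ do not occur. So $0$ is followed by $1$, and $1$ by $2$ or $3$. Exchanging $\U$ and $\D$ adds $2$ to every label, which settles the other two labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the residues $0,1\in\mathbb Z_4$ red and $2,3$ blue, so that adding $2$ always changes the color. Give a $k$-set $\{x_1<\cdots<x_k\}\subseteq[N]$ the color of
\[
g(\{x_1,\ldots,x_h\})+g(\{x_{h+1},\ldots,x_{2h}\}).
\]
(When $k$ is odd, $x_k$ plays no role.)

Let $Y=\{y_1<\cdots<y_{k+1}\}\subseteq[N]$, and let $t$ be the sum belonging to $Y\setminus\{y_{2h+1}\}$. Passing from this set to $Y\setminus\{y_{h+1}\}$ shifts the second block along an arc and fixes the first. Passing on to $Y\setminus\{y_1\}$ shifts the first block along an arc and fixes the second. By Lemma~\ref{lem:step}, the three sums are
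\[
t,\qquad t+a,\qquad t+a+b,\qquad\text{with }a,b\in\{1,2\}.
\]
One of $a$, $b$, $a+b$ equals $2$, so two of the sums have different colors. Thus no $(k+1)$-set is monochromatic, and $r_k(k+1,k+1)\ge N+1=P_{h-1}(3,3)$. Together with Fact~\ref{fact:updown}, this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof explains why the tables in \cite[Section 3]{BDHLW} work. The coloring there has the form $\alpha+\gamma+\beta\delta$ over $\mathbb F_2$, where the bits $\alpha,\beta$ depend on the first block and $\gamma,\delta$ on the second. This expression is the high bit of $(2\alpha+\beta)+(2\gamma+\delta)$ in $\mathbb Z_4$, and $\beta\delta$ is the carry. With the up/down coloring of Fact~\ref{fact:updown}, the tabulated values of $2\gamma+\delta$ agree with $1-g$. So do those of $2\alpha+\beta$, once the shift colors $1$ and $2$ are exchanged. Only the up/down pattern matters, which is why $s_3$ can be replaced by a path Ramsey number.

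Theorem~\ref{thm:explicit} also gives $r_k(k+2,k+2)\ge P_k(3,3)>\twr_{k-2}(2)$ for $k\ge4$. For $r_k(k+1,k+1)$, the use of two disjoint blocks still halves the height of the tower. The following question, raised in \cite{PRW} and in terms of $s_3$ in \cite{BDHLW}, is not settled by our argument.

\begin{problem}
Is there a constant $c$ such that $r_k(k+1,k+1)\ge\twr_{k-c}(2)$ for all large $k$?
\end{problem}

\noindent\textbf{Declaration on the use of generative AI.} This note was written by an AI model. None of its proofs relies on a computer calculation.

\end{document}
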